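# A short proof of the Mazorchuk–Srivastava formula for products of reduced Kronecker coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazorchuk and Srivastava expressed a product of $r$ reduced Kronecker coefficients through Littlewood–Richardson coefficients of $C_r\wr\mathfrak S_n$ and certain Kronecker coefficients of $(C_r\times C_r)\wr\mathfrak S_n$. Their proof uses the colored partition category and depends on the case $r=1$, a theorem of Littlewood. We prove the formula for all $r$ from textbook character theory, using one observation about tableaux and one about weight spaces. Littlewood's formula and Murnaghan's stability theorem are proved along the way. A final section, not needed for the formula, recovers its categorical interpretation.

## 1. Introduction

### 1.1. The theorem

We work over an algebraically closed field $\Bbbk$ of characteristic zero. Let $V^\lambda$ be the Specht module indexed by a partition $\lambda$, with character $\chi^\lambda$. For $\lambda,\mu,\nu\vdash N$, the Kronecker coefficient is

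$$g(\lambda,\mu,\nu)=[V^\lambda\otimes V^\mu:V^\nu]=\frac1{N!}\sum_{w\in\mathfrak S_N}\chi^\lambda(w)\chi^\mu(w)\chi^\nu(w).$$

We set it to zero if the three sizes are not all equal. Write $\lambda[N]=(N-|\lambda|,\lambda_1,\lambda_2,\dots)$. The *reduced Kronecker coefficient* $\bar g(\lambda,\mu,\nu)$ is the eventual value of $g(\lambda[N],\mu[N],\nu[N])$ as $N\to\infty$. Its existence is reproved in Section 2.

Let $C$ be an abelian group of order $r$, with characters $\phi_1,\dots,\phi_r$, and put $G_n=C\wr\mathfrak S_n$. In [MS] the group $C$ is cyclic, so that $G_n=G(r,n)$. For $\lambda\vdash n$, let $V_i^\lambda$ be $V^\lambda$ with $(u,w)\in C^n\rtimes\mathfrak S_n$ acting as $\phi_i(u_1\cdots u_n)w$.

Bold letters denote $r$-tuples of partitions. The simple $G_n$-modules are

$$S(\boldsymbol\lambda)=\operatorname{Ind}_{G_{|\lambda^1|}\times\dots\times G_{|\lambda^r|}}^{G_n}\bigl(V_1^{\lambda^1}\boxtimes\dots\boxtimes V_r^{\lambda^r}\bigr),\tag{1}$$

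where $\boldsymbol\lambda=(\lambda^1,\dots,\lambda^r)$ has total size $|\boldsymbol\lambda|=n$ [JK, Chapter 4]. Define two kinds of multiplicities, each taken to be zero when the sizes do not fit.

* $\mathrm{LR}^{\boldsymbol\lambda}_{\boldsymbol\alpha,\boldsymbol\beta,\boldsymbol\gamma}$ is the multiplicity of $S(\boldsymbol\lambda)$ in the module induced from $S(\boldsymbol\alpha)\boxtimes S(\boldsymbol\beta)\boxtimes S(\boldsymbol\gamma)$. With non-bold indices it denotes the same number for symmetric groups.
* Let $\psi_1,\psi_2,\psi_3:(C\times C)\wr\mathfrak S_t\to G_t$ send $((u,v),w)$ to $(u,w)$, $(v,w)$ and $(uv,w)$ respectively. Then $K^{\boldsymbol\eta}_{\boldsymbol\delta,\boldsymbol\varepsilon}$ is the multiplicity of the simple module $\psi_3^*S(\boldsymbol\eta)$ in $\psi_1^*S(\boldsymbol\delta)\otimes\psi_2^*S(\boldsymbol\varepsilon)$.

**Theorem 1** (Mazorchuk–Srivastava [MS, Theorem 4.14]). *For all $r\geq1$ and all $\boldsymbol\lambda,\boldsymbol\mu,\boldsymbol\nu$,*

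$$\prod_{i=1}^r\bar g(\lambda^i,\mu^i,\nu^i)=\sum_{\boldsymbol\alpha,\boldsymbol\beta,\boldsymbol\gamma,\boldsymbol\delta,\boldsymbol\varepsilon,\boldsymbol\eta}\mathrm{LR}^{\boldsymbol\lambda}_{\boldsymbol\beta,\boldsymbol\delta,\boldsymbol\gamma}\,\mathrm{LR}^{\boldsymbol\mu}_{\boldsymbol\gamma,\boldsymbol\varepsilon,\boldsymbol\alpha}\,\mathrm{LR}^{\boldsymbol\nu}_{\boldsymbol\alpha,\boldsymbol\eta,\boldsymbol\beta}\,K^{\boldsymbol\eta}_{\boldsymbol\delta,\boldsymbol\varepsilon}.\tag{2}$$

In [MS] the sum is restricted to indices of compatible sizes. All other terms vanish.

### 1.2. Earlier proofs

The only earlier proof for general $r$ that I know is the one in [MS]. It computes the structure constants of a Grothendieck ring of the colored downward partition category in two ways.

The first computation uses a projectivity lemma, a stabilizer calculation and the decomposition of a permutation module for three wreath products. The second uses an isomorphism of path algebras and a factorization of the Cartan matrix. It then imports the symmetric functions of Orellana and Zabrocki [OZ] and results of Brundan and Vargas [BV], which themselves use the case $r=1$ of (2).

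The case $r=1$ is due to Littlewood [Li]. Other approaches to it, and to the stability observed by Murnaghan [Mu], use vertex operators [Th], geometry [Br, Ma] or partition algebras [BDO]. The simplest proof I know is that of Briand, Rattan and Rosas [BRR, §3.2], who derive the equivalent identity (6) below, a form of Brion's formula. They extend Schur functions to non-partitions by Jacobi–Trudi determinants and apply the factorization of a vertex operator. They then take adjoints twice and show that a generating series in $N$ is a polynomial divided by $1-t$.

### 1.3. What is new

The contribution is the proof in Sections 2 and 3, which simplifies both parts of the problem.

1. **The case $r=1$.** We set one variable of each alphabet equal to $1$ in the triple Cauchy identity and cancel a common factor. The only lemma required is that a long first row of a tableau is independent of the other rows. This replaces the determinants, vertex operators, adjoints and series in $N$ of [BRR].
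2. **The passage to general $r$.** We show that $K$ is a product of $r$ ordinary Kronecker coefficients. Hence (2) is, term by term, a product of $r$ copies of Littlewood's formula. This replaces the entire categorical argument of [MS].

The tools are classical. Splitting off one variable also occurs in [BRR], and geometrically in [Ma, §4.1]. Weight spaces for $C^n$ are standard Clifford theory, and they underlie the groupoid used in [MS]. No result of these papers is used below.

## 2. The case $r=1$

### 2.1. Textbook facts

We use the following facts [St, §§7.10, 7.17, 7.18].

* The Schur function $s_\lambda$ is the generating function of semistandard tableaux of shape $\lambda$. The $s_\lambda$ are linearly independent, and $s_{(N)}=h_N$.
* Induction corresponds to multiplication: $s_\alpha s_\beta s_\gamma=\sum_\lambda \mathrm{LR}^\lambda_{\alpha,\beta,\gamma}s_\lambda$.
* If $p_w$ is the power sum indexed by the cycle type of $w\in\mathfrak S_N$, then $p_w=\sum_{\lambda\vdash N}\chi^\lambda(w)s_\lambda$. Averaging gives $h_N=\frac1{N!}\sum_wp_w$.

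Let $X,Y,Z$ be disjoint infinite lists of variables. For lists $A,B$ of monomials, write $A+B$ for their concatenation and $AB$ for the list of all products $ab$. If every member of $A$ has positive degree, put

$$H(A)=\sum_{k\ge0}h_k(A)=\prod_{a\in A}\frac1{1-a}.$$

Thus $H(A+B)=H(A)H(B)$. Since $p_w(AB)=p_w(A)p_w(B)$, the third fact gives the Cauchy identity and its triple version:

$$h_N(XY)=\sum_{\lambda\vdash N}s_\lambda(X)s_\lambda(Y),\tag{3}$$

$$h_N(XYZ)=\sum_{\lambda,\mu,\nu\vdash N}g(\lambda,\mu,\nu)\,s_\lambda(X)s_\mu(Y)s_\nu(Z).\tag{4}$$

### 2.2. The proof

Fix $d\ge0$ and $N\ge2d$. Write $\equiv$ for equality of power series in all total degrees at most $d$.

**Lemma 2.** *If $\lambda[N]$ is a partition, then $s_{\lambda[N]}(1+X)\equiv H(X)\,s_\lambda(X)$.*

*Proof.* Use the entries $0<1<2<\cdots$ with weights $1,x_1,x_2,\dots$. The degree of a filling is then its number of nonzero entries.

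Consider fillings of $\lambda[N]$ whose first row is weakly increasing and whose other rows form a semistandard tableau of shape $\lambda$ with positive entries. Impose no condition between the first two rows. Their generating function is

$$\bigl(h_0(X)+\dots+h_{N-|\lambda|}(X)\bigr)s_\lambda(X)\equiv H(X)s_\lambda(X).$$

Every semistandard tableau is such a filling. Conversely, in such a filling of degree at most $d$, the second row has at most $d$ boxes, while the first row begins with at least $N-d\ge d$ zeros. So the filling is semistandard. ∎

Put $E=XY+XZ+YZ+XYZ$, so that

$$(1+X)(1+Y)(1+Z)=1+X+Y+Z+E.$$

Evaluate (4) at $1+X$, $1+Y$, $1+Z$. On the left use $h_N(1+A)=h_0(A)+\dots+h_N(A)\equiv H(A)$, and on the right use Lemma 2. This gives

$$H(X)H(Y)H(Z)\,H(E)\equiv H(X)H(Y)H(Z)\sum g(\lambda[N],\mu[N],\nu[N])\,s_\lambda(X)s_\mu(Y)s_\nu(Z).\tag{5}$$

The sum is over all triples for which $\lambda[N],\mu[N],\nu[N]$ are partitions. As $N\ge2d$, this includes every triple of total size at most $d$.

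Cancel the invertible series $H(X)H(Y)H(Z)$. For every triple of total size at most $d$, we find that $g(\lambda[N],\mu[N],\nu[N])$ is the coefficient of $s_\lambda(X)s_\mu(Y)s_\nu(Z)$ in $H(E)$, and so does not depend on $N\geq 2d$. Since $d$ was arbitrary, $\bar g$ exists and

$$\sum_{\lambda,\mu,\nu}\bar g(\lambda,\mu,\nu)\,s_\lambda(X)s_\mu(Y)s_\nu(Z)=H(E).\tag{6}$$

By (3) and (4), the series $H(E)=H(YZ)H(XZ)H(XY)H(XYZ)$ equals

$$\sum_{\alpha,\beta,\gamma,\delta,\varepsilon,\eta}g(\delta,\varepsilon,\eta)\,(s_\beta s_\delta s_\gamma)(X)\,(s_\gamma s_\varepsilon s_\alpha)(Y)\,(s_\alpha s_\eta s_\beta)(Z).$$

Comparing coefficients proves Littlewood's formula:

$$\bar g(\lambda,\mu,\nu)=\sum_{\alpha,\beta,\gamma,\delta,\varepsilon,\eta}\mathrm{LR}^\lambda_{\beta,\delta,\gamma}\,\mathrm{LR}^\mu_{\gamma,\varepsilon,\alpha}\,\mathrm{LR}^\nu_{\alpha,\eta,\beta}\;g(\delta,\varepsilon,\eta).\tag{7}$$

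## 3. General $r$

A *coloring* is a map $c:\{1,\dots,t\}\to\{1,\dots,r\}$. Its *type* is $(|c^{-1}(i)|)_i$, and its stabilizer in $\mathfrak S_t$ is denoted $\mathfrak S_c$. Colorings index the characters $\phi_c(u)=\prod_j\phi_{c(j)}(u_j)$ of $C^t$. Every $G_t$-module $M$ is the direct sum of the corresponding weight spaces $M_c$, which $\mathfrak S_t$ permutes.

Call $(|\delta^i|)_i$ the type of $\boldsymbol\delta$. By (1), $S(\boldsymbol\delta)_c$ is nonzero exactly when $c$ has the type of $\boldsymbol\delta$. For the weakly increasing coloring $c$ of this type,

$$S(\boldsymbol\delta)_c=V^{\delta^1}\boxtimes\dots\boxtimes V^{\delta^r}\quad\text{as a module over }\mathfrak S_c=\prod_i\mathfrak S_{|\delta^i|}.\tag{8}$$

**Lemma 3.** *We have*

$$\mathrm{LR}^{\boldsymbol\lambda}_{\boldsymbol\alpha,\boldsymbol\beta,\boldsymbol\gamma}=\prod_{i=1}^r\mathrm{LR}^{\lambda^i}_{\alpha^i,\beta^i,\gamma^i},\qquad K^{\boldsymbol\eta}_{\boldsymbol\delta,\boldsymbol\varepsilon}=\prod_{i=1}^rg(\delta^i,\varepsilon^i,\eta^i).$$

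*Proof.* The first identity is well known. Induction is transitive and does not depend on the order of the factors, so we may first induce $V_i^{\alpha^i}\boxtimes V_i^{\beta^i}\boxtimes V_i^{\gamma^i}$ for each $i$. Here all coordinates of the base group act through the same character $\phi_i$. This step is therefore induction for symmetric groups, and it yields each $V_i^{\lambda^i}$ with multiplicity $\mathrm{LR}^{\lambda^i}_{\alpha^i,\beta^i,\gamma^i}$. Now apply (1).

For the second identity, we may assume that the three tuples have the same total size $t$. Let $P=S(\boldsymbol\delta)$, $Q=S(\boldsymbol\varepsilon)$ and $R=S(\boldsymbol\eta)$. After pulling back, an element $(u,v)\in C^t\times C^t$ acts on $P_a\otimes Q_b$ by $\phi_a(u)\phi_b(v)$, and on $R_c$ by $\phi_c(u)\phi_c(v)$. These characters agree exactly when $a=b=c$. Therefore

$$K^{\boldsymbol\eta}_{\boldsymbol\delta,\boldsymbol\varepsilon}=\dim\Bigl(\bigoplus_c\operatorname{Hom}_\Bbbk(R_c,P_c\otimes Q_c)\Bigr)^{\mathfrak S_t}.$$

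Unless the three tuples have the same type, both sides of the claimed identity vanish. If they have the same type, $\mathfrak S_t$ permutes the nonzero summands transitively. The invariants are then identified with $\operatorname{Hom}_{\mathfrak S_c}(R_c,P_c\otimes Q_c)$ for any one coloring $c$ of that type. By (8), this space has dimension $\prod_ig(\delta^i,\varepsilon^i,\eta^i)$. ∎

**Proof of Theorem 1.** Multiply the identities (7) for the triples $(\lambda^i,\mu^i,\nu^i)$, $1\le i\le r$, and apply Lemma 3 to each term. The result is (2). ∎

## 4. Complement: the categorical interpretation

The proof of Theorem 1 is complete. Mazorchuk and Srivastava also show that both sides of (2) are structure constants [MS, Theorem 4.4 and Proposition 4.13]. We deduce this from (6) as well.

A *downward diagram* $p\to l$ is a set partition of $l$ top and $p$ bottom vertices in which every block has at least one bottom vertex and at most one top vertex. Each block carries a label in $C$. Diagrams are composed by stacking them and multiplying the labels of blocks that merge. Juxtaposition is denoted $\star$.

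Let $\mathcal D(p,l)$ be the vector space with these diagrams as basis. This defines the colored downward partition category $\mathcal D$. We have $\mathcal D(n,n)=\Bbbk G_n$, and $\mathcal D(p,l)=0$ for $l>p$. A module is a linear functor from $\mathcal D$ to vector spaces. The product of two modules is

$$(M\circledast M')(l)=\mathcal D(-\star-,l)\otimes_{\mathcal D\otimes\mathcal D}(M\boxtimes M').$$

Let $S^\sharp(\boldsymbol\lambda)$ be the module with value $S(\boldsymbol\lambda)$ at $|\boldsymbol\lambda|$ and zero elsewhere. Any module $M$ is filtered by its submodules $\bigoplus_{k\le n}M(k)$. So the $S^\sharp(\boldsymbol\lambda)$ are the simple modules, and $[M:S^\sharp(\boldsymbol\lambda)]=[M(|\boldsymbol\lambda|):S(\boldsymbol\lambda)]$.

**Proposition 4.** *The product $\circledast$ is exact in each variable and preserves finite dimensionality. The structure constant $[S^\sharp(\boldsymbol\mu)\circledast S^\sharp(\boldsymbol\nu):S^\sharp(\boldsymbol\lambda)]$ of the resulting Grothendieck ring equals both sides of (2).*

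*Proof.* **Step 1: factor the diagrams.** This is the colored form of a factorization used in [SS] and [BV]. Divide the vertices of a diagram $m+n\to l$ into three groups: the $l$ top vertices, the $m$ left bottom vertices and the $n$ right bottom vertices. A *matching* is a partition into blocks of size two or three, each meeting every group at most once. Let $B_{l,m,n}\subseteq\mathcal D(m+n,l)$ be the span of the labeled matchings. We claim that composition is an isomorphism

$$\bigoplus_{m,n}B_{l,m,n}\otimes_{G_m\times G_n}\bigl(\mathcal D(p,m)\otimes\mathcal D(q,n)\bigr)\longrightarrow\mathcal D(p+q,l).\tag{9}$$

Call $f:p\to m$ *normal* if the blocks containing the top vertices $1,\dots,m$ have label $1$ and their least bottom vertices increase in that order. Every diagram $p\to m$ is uniquely $wf$ with $w\in G_m$ and $f$ normal. So we must show that every diagram $D:p+q\to l$ is uniquely $T\circ(f\star f')$, with $T$ a labeled matching and $f,f'$ normal.

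The blocks of $D$ containing only left vertices must be, with their labels, the blocks of $f$ having no top vertex. The nonempty left portions of the other blocks must be the bottoms of the remaining blocks of $f$. Normality now determines $f$, and $f'$ is determined in the same way on the right. Finally, $T$ must be obtained from the blocks of $D$ that meet at least two groups, by collapsing each nonempty left or right portion to one vertex and keeping the labels. These forced choices do give $D$, which proves (9).

The isomorphism (9) respects precomposition by $\mathcal D\otimes\mathcal D$ and the left action of $G_l$. Hence, naturally in $M$ and $M'$,

$$(M\circledast M')(l)\cong\bigoplus_{m,n}B_{l,m,n}\otimes_{G_m\times G_n}\bigl(M(m)\otimes M'(n)\bigr).\tag{10}$$

Exactness follows from Maschke's theorem. Finite dimensionality follows because $B_{l,m,n}=0$ for $l>m+n$.

**Step 2: separate the colors.** Let $l,m,n$ be the sizes of $\boldsymbol\lambda,\boldsymbol\mu,\boldsymbol\nu$, and let $a,b,c$ be the weakly increasing colorings of their types. Let $B'\subseteq B_{l,m,n}$ be the subspace on which $C^l$ acts from the left by $\phi_a$, and $C^m$ and $C^n$ act from the right by $\phi_b$ and $\phi_c$. By (1), (10) and Frobenius reciprocity, the structure constant is

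$$\dim\operatorname{Hom}_{\mathfrak S_a}\Bigl(S(\boldsymbol\lambda)_a,\;B'\otimes_{\mathfrak S_b\times\mathfrak S_c}\bigl(S(\boldsymbol\mu)_b\otimes S(\boldsymbol\nu)_c\bigr)\Bigr).\tag{11}$$

Extend labels multilinearly to $\Bbbk C$, and use its basis $e_i=\frac1r\sum_{u\in C}\phi_i(u)^{-1}u$. Since $ue_i=\phi_i(u)e_i$, a matching with such labels is a weight vector: the vertices of a block labeled $e_i$ have color $i$. Thus $B'$ has a permutation basis given by choosing, for each $i$, an unlabeled matching of the vertices of color $i$.

By (8) and the self-duality of Specht modules, (11) equals $\prod_i\kappa(\lambda^i,\mu^i,\nu^i)$. Here $\kappa(\lambda,\mu,\nu)$ is the multiplicity of $V^\lambda\boxtimes V^\mu\boxtimes V^\nu$ in the permutation module on unlabeled matchings.

**Step 3: count orbits.** By Young's rule [St, §7.18], the coefficient of $x^\rho=x_1^{\rho_1}x_2^{\rho_2}\cdots$ in $s_\lambda$ is the dimension of the invariants of $\prod_j\mathfrak S_{\rho_j}$ in $V^\lambda$. So the coefficient of $x^\rho y^\sigma z^\tau$ in

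$$\sum_{\lambda,\mu,\nu}\kappa(\lambda,\mu,\nu)\,s_\lambda(X)s_\mu(Y)s_\nu(Z)\tag{12}$$

is the number of orbits on matchings of the product of the three corresponding Young subgroups.

For each $j$, write $x_j$ on the $\rho_j$ top vertices permuted by $\mathfrak S_{\rho_j}$. Likewise write the $y_j$ on the left vertices and the $z_j$ on the right vertices. Each block now spells a monomial in $E$. Two matchings lie in the same orbit exactly when they spell the same multiset of monomials, and every multiset from $E$ with product $x^\rho y^\sigma z^\tau$ occurs. Hence (12) equals $H(E)$, and (6) gives $\kappa=\bar g$. ∎
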